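\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Vb}{\mathbb{V}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Bs}{\mathsf{B}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\Fs}{\mathsf{F}}
\newcommand{\Ks}{\mathsf{K}}
\newcommand{\Ps}{\mathsf{P}}
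\newcommand{\Ts}{\mathsf{T}}
\newcommand{\Zs}{\mathsf{Z}}
\newcommand{\ns}{\mathsf{n}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\Ovir}{\widehat{\Oc}^{\mathrm{vir}}}
\newcommand{\Om}{\widehat{\Omega}}
\newcommand{\NQ}{\mathrm{NQ}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PExp}{PExp}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{Donaldson--Thomas Theory of $[\mathbb{C}^3/G]$ and the Cohomology of the Twisted Virtual Structure Sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

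\begin{document}
\maketitle

\begin{abstract}
Thimm computed the equivariant Euler characteristics of the twisted virtual structure sheaves on the Hilbert schemes of points of $[\C^2/\mu_r]\times\C$. We determine the individual cohomology groups, for $[\C^3/G]$ with $G$ any finite subgroup of $\SL(3)$ and for any framing. The total cohomology is the tensor product of an explicit symmetric algebra with the vanishing cycle cohomology, which is finite-dimensional in each class and which we prove to be pure. This gives closed product formulas for $G\subset\SL(2)$ and for $\mu_2\times\mu_2$, and a formula in terms of colored plane partitions for every abelian $G$. The main step is the degeneration of a spectral sequence on non-compact critical loci, which we deduce from local duality and a volume form.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Orbifold Donaldson--Thomas Theory}

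Let $\Vb=\C^3$, let $G\subset\SL(\Vb)$ be finite, and put $\Xc=[\Vb/G]$ and $X=\Vb/G$. Let $\Ts$ be the centralizer of $G$ in $\GL(\Vb)$, and let $\kappa$ be the character of $dx\wedge dy\wedge dz$. Write $U_\alpha$ for the representation with class $\alpha$ in the representation ring $R(G)$. We write $\rho_0$ and $\delta$ for the trivial and regular classes, and set $f\cdot\alpha=\dim\Hom_G(U_f,U_\alpha)$ and $\alpha_0=\rho_0\cdot\alpha$.

Fix a framing $U_f$. Let $\Quot_\alpha$ be the scheme of $0$-dimensional quotients of $U_f\otimes\Oc_\Xc$ of class $\alpha$. For $f=\rho_0$ this is $\Hilb^\alpha(\Xc)$. It is the critical locus of a function $W$ on a smooth variety $\NQ_\alpha$. As in \cite[\S3]{Ok}, the twisted virtual structure sheaf of Nekrasov and Okounkov \cite{NO} is the complex
\[
\Ovir=\bigl(\Omega^\bullet_{\NQ_\alpha},\,dW\wedge\bigr),
\]
with the shift and twists given in Section \ref{sec:vir}. For a graded $\Ts$-module $H$, put $\ch_uH=\sum_i(-u)^i\ch H^i$. We study
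\[
\Zs(u)\coloneqq\sum_\alpha q^\alpha\,\ch_uH^*\bigl(\NQ_\alpha,\Ovir\bigr).
\]
This series determines every cohomology group as a $\Ts$-module. Its value $\Zs(1)$ is the K-theoretic Donaldson--Thomas (DT) series. Thimm \cite[Thm.~5.1]{Thi} computed $\Zs(1)$ for $f=\rho_0$ and $G=\mu_r$ acting with weights $(1,-1,0)$.

\subsubsection{Main Result}

We compare $\Zs(u)$ with the series of vanishing cycle cohomology
\[
\Zs^\varphi(u)\coloneqq\sum_\alpha q^\alpha\sum_{i,s}(-u)^{i+f\cdot\alpha}\kappa^s\dim H^i(\NQ_\alpha,\varphi_W\IC)_s .
\]
Here $s\in\Q$ is the grading by the Hodge spectrum, centered at zero; see Section \ref{sec:filt}. Each coefficient of $\Zs^\varphi$ is a finite sum, while the groups counted by $\Zs$ are usually infinite-dimensional.

An \textbf{axis} is a line $L\subset\Vb$ whose pointwise stabilizer $H_L\subset G$ is non-trivial. Let $G_L$ be its setwise stabilizer, and let $t_L$ be the $\Ts$-character of a linear coordinate on $L$. Since $H_L\subset\SL(\Vb/L)$, the group $R(H_L)$ is an affine ADE root lattice, with form $(-,-)$. A \textbf{label} $\lambda$ on $L$ is one of the following.
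\begin{itemize}
\item A positive real root $\beta\in R(H_L)$. We put $\alpha_\lambda=\Ind_{H_L}^G\beta$ and $c_\lambda=\sum_{\beta'\in G_L\beta}(\beta,\beta')$. We will see that $c_\lambda\in\{1,2\}$.
\item A pair $(n,\rho)$, with $n\geq1$ and $\rho$ a non-trivial irreducible representation of $H_L$. We put $\alpha_\lambda=n\delta$ and $c_\lambda=2$.
\end{itemize}
Let $m_\lambda$ be the order of the stabilizer of $\lambda$ in the cyclic group $G_L/H_L$. For $t\in\Ts$, with determinants taken on $\Vb^*$, set
\[
\Bs_G\coloneqq-\frac{\kappa^{3/2}}{u^3|G|}\sum_{g\in G}\frac{\det(1-u\kappa^{-1}tg)}{\det(1-tg)},
\qquad
\{k\}\coloneqq-u\sum_{j=0}^{k-1}\kappa^{\frac{k-1}2-j}u^{2j}.
\]

\begin{theorem*}[Theorem \ref{thm:main}]
For every finite $G\subset\SL(3)$ and every framing $f$,
\[
\Zs(u)=\Zs^\varphi(u)\cdot\PExp\bigl(\Fs_G(u)\bigr),
\]
where, with the second sum over $G$-orbits of labeled axes,
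\begin{equation}\label{eq:F}
\begin{split}
\Fs_G(u)\coloneqq{}&\bigl(\Bs_G+u^{-3}\kappa^{3/2}\bigr)\sum_{n\geq1}\{f\cdot n\delta\}\,q^{n\delta}\\
&+\bigl(\kappa^{-1/2}-u^{-1}\kappa^{1/2}\bigr)\sum_{(L,\lambda)}\{f\cdot\alpha_\lambda\}\,q^{\alpha_\lambda}\frac{t_L^{m_\lambda c_\lambda/2}}{1-t_L^{m_\lambda}}.
\end{split}
\end{equation}
Moreover, the vanishing cycle cohomology is pure. Hence $\Zs^\varphi(u)$ is determined by the Hodge realization of the motivic DT series.
\end{theorem*}

In the plethystic exponential $\PExp$, the variable $u$ is treated like $q$ and the equivariant parameters.

\subsubsection{Product Formulas}

For subgroups of $\SL(2)$ the answer is a closed formula, and it holds for higher direct images along the Hilbert--Chow morphism $\eta\colon\Quot_\alpha\to\Sym^{\alpha_0}X$. For a $\Ts$-representation $E$ of dimension $d$, put
\[
\Om(E)\coloneqq\bigoplus_j\Gamma(E,\Omega^j)\,\kappa^{\frac d2-j}[d-j],
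\qquad
\Ps_k\coloneqq\bigoplus_{j=0}^{k-1}\kappa^{\frac{k-1}2-j}[-2j-1].
\]
Thus $\ch_u\Om(\Vb)^G=\Bs_G$ and $\ch_u\Ps_k=\{k\}$.

\begin{theorem*}[Theorem \ref{thm:ade}]
Let $1\neq G\subset\SL(2)$, with axis $L$ and with $r$ irreducible representations. Put $\Gc_{n\delta}=\Om(\Vb)^G\oplus\Om(L)^{\oplus(r-1)}$ for $n\geq1$. Put $\Gc_\alpha=\Om(L)$ if $\alpha$ is a positive real root, and $\Gc_\alpha=0$ for all remaining $\alpha$. Then, $\Ts$-equivariantly,
\begin{equation}\label{eq:sheaf}
\bigoplus_{\alpha,i}q^\alpha R^i\eta_*\Ovir[-i]\cong\Sym\Bigl(\bigoplus_\alpha q^\alpha\Delta_*\Gc_\alpha\otimes\Ps_{f\cdot\alpha}\Bigr),
\end{equation}
where $\Delta\colon X\to\Sym^{\alpha_0}X$ is the diagonal.
\end{theorem*}

Write
\[
\Bs(t)=\frac{\kappa^{-1/2}t-u^{-1}\kappa^{1/2}}{1-t},\qquad
\mathsf{S}=\sum_{n\geq1}\{n\}q^{n\delta}=\frac{-uq^\delta}{(1-\kappa^{1/2}q^\delta)(1-u^2\kappa^{-1/2}q^\delta)}.
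\]
For $G=\mu_r$ and $f=\rho_0$, the theorem gives, with $q_{[i,j]}=q_i\cdots q_j$,
\begin{equation}\label{eq:mur}
\Zs(u)=\PExp\Bigl(\mathsf{S}\,\Bs_G+\mathsf{S}\,\Bs(t_3)\Bigl(r-1+\sum_{0<i\leq j<r}\bigl(q_{[i,j]}+q_{[i,j]}^{-1}\bigr)\Bigr)\Bigr).
\end{equation}
At $u=1$ this is Thimm's formula. Indeed, with $[w]=w^{1/2}-w^{-1/2}$, the series $\mathsf S$ becomes $1/([\kappa^{1/2}q^\delta][\kappa^{1/2}q^{-\delta}])$, and $\Bs(t_3)$ becomes $[t_1t_2]/[t_3]$. The term $\Bs_G+(r-1)\Bs(t_3)$ becomes $\sum_j(-1)^{3-j}\kappa^{3/2-j}\chi(Y,\Omega^j)$ for the crepant resolution $Y$, and localization turns this into his sum over the $r$ charts of $Y$.

Corollary \ref{cor:22} gives the product formula for $\mu_2\times\mu_2$. It refines the case raised in \cite[\S1.3.1]{Thi}.

\subsubsection{Colored Plane Partitions}

Let $G$ be abelian and $f=\rho_0$. Then $\Zs(1)$ is an explicit sum over colored plane partitions. We show in Corollary \ref{cor:ab} that this sum determines all cohomology groups:
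\begin{equation}\label{eq:ab}
\Zs(u)=\PExp\bigl(\Fs_G(u)\bigr)\cdot\Bigl(\Zs(1)\PExp\bigl(-\Fs_G(1)\bigr)\Bigr)\Big|_{\kappa^{1/2}\mapsto\kappa^{1/2}/u,\ q_0\mapsto uq_0}.
\end{equation}
The series in the large parentheses depends on $\Ts$ only through $\kappa$. This covers $\mu_r$ with arbitrary Calabi--Yau weights.

\subsubsection{Earlier Work}

Young \cite{You} found the numerical series for $\mu_r$ and $\mu_2\times\mu_2$. Okounkov \cite{Ok} proved Nekrasov's formula for $\C^3$. Its analogues for these two orbifolds were predicted in \cite{Cir,CKM}, and the first was proved in \cite{Thi}. The proofs in \cite{Ok,Thi} use factorization and rigidity, which concern K-theory classes. Our argument does not use them.

Motivic series are known for $G\subset\SL(2)$ \cite{Moz}, for even dihedral groups \cite{MozR}, and for toric quivers \cite{Des}. Descombes's formula also has a plethystic correction that comes from sheaves moving off the origin. Davison \cite{Dav} proved purity for preprojective algebras and computed the vanishing cycle cohomology of $\Hilb^n(\C^3)$. The relation between K-theoretic and motivic invariants is discussed in \cite{NO,Tho}. A different categorification, by matrix factorizations, is studied in \cite{PT}.

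\subsection{Strategy}

\subsubsection{Koszul Complexes}
Meinhardt and Reineke \cite{MR} describe direct images from framed quiver moduli in terms of intersection complexes. Davison and Meinhardt \cite{DM} apply the vanishing cycle functor to this description. We also apply a second monoidal functor $\Ks$, which sends the constant Hodge module to $(\Omega^\bullet,dW\wedge)$.

The two functors are related by a finite filtration. For proper $W$ this underlies the theorem of Barannikov and Kontsevich. Our construction follows Sabbah's proof of that theorem \cite{Sab}, in the language of Saito's microlocal $V$-filtration \cite{Sa94,MSS20}.

\subsubsection{Degeneration}
Our critical loci are not compact, so Hodge theory does not force the resulting spectral sequence to degenerate. In Section \ref{sec:bps} we determine the relevant vanishing cycle sheaves away from the origin. The possible differentials then run from functions on an axis to unknown contributions at the origin. In Section \ref{sec:deg} we exclude them without classifying the stable sheaves at the origin. A volume form bounds the weights in top degree from below, and local duality then produces enough classes one degree lower.

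\subsection{Future Directions}

For non-abelian $G$ outside $\SL(2)$ we do not give a closed formula for the finite-dimensional factor $\Zs^\varphi$. Also, \eqref{eq:sheaf} describes cohomology sheaves. We do not claim that the direct image splits in the derived category.

\section{Setup}

The group $\Ts$ is connected and reductive. We pass to a connected finite cover when roots of characters occur. The \textbf{scaling weight} is the weight for the scalars in $\Ts$, normalized so that linear functions on $\Vb$ have weight $1$. Thus $\kappa$ has scaling weight $3$.

\subsection{Moduli Spaces}

The representations of the McKay quiver of class $\alpha$ form the vector space $R_\alpha=\Hom_G(\Vb^*\otimes U_\alpha,U_\alpha)$, with gauge group $G_\alpha=\mathrm{Aut}_G(U_\alpha)$. Its points are triples $(x,y,z)$ of endomorphisms of $U_\alpha$. The function $W=\tr(x[y,z])$ has character $\kappa$. Its critical points are the commuting triples, that is, the $0$-dimensional sheaves on $\Xc$.

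Let $\chi_Q$ be the Euler form of the quiver. By the Koszul resolution, $\langle\alpha,\beta\rangle=\chi_Q(\alpha,\beta)-\chi_Q(\beta,\alpha)$ is the Euler form of $0$-dimensional sheaves on $\Xc$. Call $\alpha$ \textbf{central} if $\langle\alpha,-\rangle=0$. A sheaf supported away from the origin has central class, because every class is represented at the origin. If $\Vb\cong\Vb^*$, all classes are central.

All our statements can be checked one coefficient at a time, so we tacitly bound $\dim U_\alpha$. Traces along cycles embed all $M_\alpha=R_\alpha/\!/G_\alpha$ into one $\Ts$-representation $\Ab$, whose coordinates have positive scaling weights. Direct sum is induced by addition in $\Ab$ and is finite on $M_\alpha\times M_\beta$. The potential $W$ is a linear function on $\Ab$.

Fix $\theta\colon R(G)\to\Z$ with $\theta(\delta)=0$ and $\theta(\rho)<0$ for all irreducible $\rho\neq\rho_0$. We take it generic, so that classes of equal slope $\theta(\alpha)/\dim U_\alpha$ are proportional. The moduli space $M^\theta_\alpha$ of semistable representations has a projective morphism $\varpi$ to $M_\alpha$.

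Let $\NQ_\alpha$ be the moduli space of representations together with a $G$-map $U_f\to U_\alpha$ whose image generates. Let $\NQ_\alpha^\theta$ be the moduli space of semistable representations with a $G$-map $U_f\to U_\alpha$ that factors through no proper subrepresentation of the same slope, including $0$. Both are smooth, with projective morphisms $\pi$ to $M_\alpha$ and $M^\theta_\alpha$ respectively \cite[\S2]{MR}.

\subsection{Virtual Structure}\label{sec:vir}

Let $d=\dim\NQ_\alpha$. The complex $\Ovir$ has the term $\Omega^j\otimes\kappa^{d/2-j}$ in degree $j-d+f\cdot\alpha$, and its differential is $dW\wedge$. Up to the shift by $f\cdot\alpha$, it is the structure sheaf of the derived critical locus tensored with $\omega\,\kappa^{-d/2}$. This line bundle is a square root of the virtual canonical bundle $\omega^2\kappa^{-d}$.

Thimm uses a different representative of the same K-theory class. For diagonal $G$ and $f=\rho_0$, the virtual tangent space at a plane partition is the $G$-invariant part of the one for $\C^3$. So localization gives the sum over colored plane partitions in \cite[\S2.4.4]{Thi}, and our shift gives the sign $(-1)^{\alpha_0}$ used there.

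\subsection{Axes}

\begin{lemma}\label{lem:label}
Let $\lambda=\beta$ be a positive real root on an axis $L$, and write $\alpha,m,c$ for $\alpha_\lambda,m_\lambda,c_\lambda$. Then
\begin{enumerate}[(a)]
\item $c\in\{1,2\}$,
\item $\alpha$ is central and $3\dim G_\alpha-\dim R_\alpha=mc$, so that $\alpha\notin\Z\delta$,
\item $\alpha$ is primitive or twice a primitive class.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H=H_L$, and let $b$ be the sum of the $k$ elements of the orbit $G_L\beta$. Then $[G_L:H]=mk$, $c=(\beta,b)$ and $(b,b)=kc$.

(a) The group $G_L$ acts by diagram automorphisms that fix the affine vertex. For $\beta'\neq\beta$ in the orbit, $\beta-\beta'$ is a non-zero element of the finite root lattice of height zero. It is not a root, so its square is at least $4$, and $(\beta,\beta')\leq0$. Hence $c\leq2$. The finite part of $b$ has non-zero height, so $(b,b)>0$.

(b) The class $\alpha$ is represented on the orbit of a point of $L\setminus0$, so it is central. A non-trivial element of $G$ fixes at most one line pointwise. Hence the character of $\alpha$ is supported on the conjugates of $H$ and equals $mb$ on $H\setminus1$. Therefore $3\dim G_\alpha-\dim R_\alpha$ equals
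\[
\frac1{|G|}\sum_{g\in G}|\alpha(g)|^2(3-\tr g)=\frac{m^2}{|G_L|}\sum_{h\in H}|b(h)|^2(2-\tr_{\Vb/L}h)=mc .
\]
For multiples of $\delta$ the left side is zero.

(c) Let $G_\lambda\subset G_L$ be the stabilizer of $\beta$. Since $G_\lambda/H$ is cyclic, $\beta$ extends to a character $\tilde\beta$ of $G_\lambda$. Pair the virtual character $\tilde\beta(g)\det_{\Vb/L}(1-g)$ with $\alpha|_{G_\lambda}$. An element $g\notin H$ contributes zero: either it has no eigenvalue $1$, or it has one on $\Vb/L$. So the pairing is $(\beta,b)=c$. Thus an integral linear form on $R(G)$ takes the value $1$ or $2$ on $\alpha$.
\end{proof}

\subsection{Integrality}

We use Saito's Hodge modules \cite{Sa88,Sa90}. A \textbf{pure complex} is a finite sum of shifts of polarizable pure Hodge modules. As in \cite[\S3]{MR}, convolution along the direct sum map makes their Grothendieck groups into a $\lambda$-ring, to which we adjoin $\Lb^{1/2}$ with $-\Lb^{1/2}$ a line element.

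The class of a complex of Hodge weight $w$ is always normalized by the factor $(-\Lb^{1/2})^{-w}$. Then $\Lb^{1/2}$ acts as the shift $[-1]$. By semisimplicity, the normalized class determines a pure complex up to Tate twists of its summands.

Let $\IC^\theta_\alpha$ be the intersection complex of $M^\theta_\alpha$ if stable representations of class $\alpha$ exist, and zero otherwise. Put
\[
\Ic_\alpha=\varpi_*\IC_\alpha^\theta,\qquad [k]_\Lb=\Lb^{1/2}+\Lb^{3/2}+\dots+\Lb^{k-1/2}.
\]

\begin{proposition}\label{prop:int}
\begin{enumerate}[(a)]
\item With $\alpha\neq0$ running over the classes of a fixed slope,
\[
1+\sum_\alpha q^\alpha\Lb^{f\cdot\alpha/2}\pi_*\IC_{\NQ^\theta_\alpha}=\Sym\Bigl(\sum_\alpha q^\alpha[f\cdot\alpha]_\Lb\,\IC^\theta_\alpha\Bigr).
\]
\item We have
\[
\sum_\alpha q^\alpha\Lb^{f\cdot\alpha/2}\pi_*\IC_{\NQ_\alpha}=\mathfrak E\cdot\Sym\Bigl(\sum_{\alpha\neq0\ \mathrm{central}}q^\alpha[f\cdot\alpha]_\Lb\,\Ic_\alpha\Bigr).
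\]
The coefficients of $\mathfrak E$ are $\Q(\Lb^{1/2})$-linear combinations of direct summands of convolution products of the $\Ic_\beta$ with $\beta$ not central.
\item If all classes are central, then $\mathfrak E=1$, part (a) holds for arbitrary $\theta$, and $\Ic_\alpha$ does not depend on $\theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Send a stack over $[R_\alpha/G_\alpha]$ to $\Lb^{\chi_Q(\alpha,\alpha)/2}$ times its compactly supported direct image on $M_\alpha$. Extensions form a vector bundle stack of rank $-\chi_Q$, and semisimplification is additive. So this map takes the Hall product to the convolution product twisted by $\Lb^{\pm\langle\alpha,\beta\rangle/2}$.

Let $\mathfrak A$ be the image of the stack of all representations, and $\mathfrak A_\mu$ the image of the semistable ones of slope $\mu$. The main theorem of \cite{MR} says that
\[
\mathfrak A_\mu=\Sym\Bigl(\sum_{\alpha\text{ of slope }\mu}\frac{q^\alpha\,\Ic_\alpha}{\Lb^{1/2}-\Lb^{-1/2}}\Bigr)
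\]
whenever $\langle-,-\rangle$ vanishes on the classes of slope $\mu$. It holds already on $M^\theta$, with $\IC^\theta_\alpha$ in place of $\Ic_\alpha$. Its framed form is (a); see \cite[\S4]{MR}.

By Harder--Narasimhan filtrations, $\mathfrak A$ is the ordered twisted product of the $\mathfrak A_\mu$. Stratify all framed representations by the subrepresentation generated by the framing. This shows that the twisted product of the left side of (b) with $\mathfrak A$ is $\mathfrak A|_{q^\alpha\mapsto\Lb^{f\cdot\alpha}q^\alpha}$. The factors $\mathfrak A_\mu$ with central classes multiply without twist. Collecting them gives (b).

If all classes are central, no genericity is needed, and the $\Ic_\alpha$ are determined by $\mathfrak A$. This gives (c).
\end{proof}

\section{Koszul Complexes of Hodge Modules}

In this section, $Z$ is a smooth $\Ts$-variety with an equivariant map to $\Ab$, and $\Nc$ is a $\Ts$-equivariant pure Hodge module of weight $w$ on $Z$ whose support is projective over $\Ab$. We use right $\mathcal D$-modules, with Hodge filtration $F$. For $M^\theta_\alpha$ we take $Z$ to be $\Ab$ times a projective space. Since $\Ts$ is connected, all $\mathcal D$-module morphisms between equivariant modules are equivariant.

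\subsection{Definition and Functoriality}

The complex $\gr^F_p\DR(\Nc)$ has the term $\gr^F_{p-k}\Nc\otimes\bigwedge^kT_Z$ in degree $-k$. Define
\[
\Ks(\Nc)\coloneqq\bigoplus_p\gr^F_p\DR(\Nc)\otimes\kappa^{p+w/2},
\]
with contraction by $dW$ added to the differential. This complex is equivariant and $\Oc_Z$-linear, and it is unchanged by Tate twists. It computes the derived restriction of the coherent sheaf $\gr^F\Nc$ on $T^*Z$ to the graph of $dW$. The sign of $W$ is immaterial, since it is absorbed by $(-1)^p$.

For pure complexes we put $\Ks(\Nc[-j])=\Ks(\Nc)\kappa^{-j/2}[-j]$. By definition,
\begin{equation}\label{eq:KO}
\Ovir=\Ks(\IC_{\NQ_\alpha})[-f\cdot\alpha].
\end{equation}

\begin{lemma}\label{lem:K}
\begin{enumerate}[(a)]
\item For $g\colon Z\to\Ab$ we have $H^*(Z,\Ks(\Nc))\cong H^*(\Ks(g_*\Nc))$ as equivariant $\Oc(\Ab)$-modules.
\item $\Ks$ commutes with closed embeddings, external products, convolution and $\Sym$.
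\item $\Ks(\Nc)$ is equivariantly isomorphic to its Grothendieck dual.
\end{enumerate}
\end{lemma}
\begin{proof}
We use two results recalled in \cite[\S2]{PS}. The first is Laumon's formula: the associated graded of the filtered direct image is $Rg_*(\gr^F\Nc\otimes^L_{\Sym T_Z}g^*\Sym T_\Ab)$. Restricting to the graph of $dW$ shows that $Rg_*\Ks(\Nc)$ is $\Ks$ applied to the filtered direct image.

By Saito, this direct image is strict and splits into its cohomology modules. Its canonical filtration thus gives an equivariant filtration of $H^*(Z,\Ks(\Nc))$ which has the required subquotients and splits over $\Oc(\Ab)$. Averaging over the reductive group $\Ts$ makes the splitting equivariant. This proves (a).

For maps that are finite on the support, the same formula gives a natural isomorphism. Compatibility with external products is clear. The symmetric group acts on $\Nc^{\boxtimes k}$ so as to induce the usual graded action on $\DR(\Nc)^{\boxtimes k}$ \cite{MSS11}. This proves (b).

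The second result is Saito's theorem that $\gr^F\Nc$ is Cohen--Macaulay, with Grothendieck dual the associated graded of the dual Hodge module, up to a sign on the fibers of $T^*Z$. A polarization identifies that module with $\Nc(w)$. Now restrict to the graph of $dW$. The duality exchanges $\gr_p^F\DR$ and $\gr^F_{-p-w}\DR$, whose twists by $\kappa$ are inverse. This proves (c).
\end{proof}

\subsection{The Spectral Filtration}\label{sec:filt}

Let $\Nc_W$ be the direct image of $\Nc$ under the graph embedding $Z\to Z\times\C_t$ of $W$. Let $V$ be its Kashiwara--Malgrange filtration, so that $\ns=t\partial_t-a$ is nilpotent on $\gr^V_a$. By \cite[3.2.1]{Sa88}, $F$ induces a good filtration on each $\gr^V_a$, and
\begin{equation}\label{eq:V}
t\colon F_pV_a\xrightarrow{\sim}F_pV_{a-1}\ \ (a<0),\qquad
\partial_t\colon F_p\gr^V_a\xrightarrow{\sim}F_{p+1}\gr^V_{a+1}\ \ (a>-1).
\end{equation}
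The vanishing cycles are $\varphi\Nc=\bigoplus_{-1<a\leq0}\gr^V_a\Nc_W$. We give them the induced filtration $F$, without shift. The weight filtration is the monodromy filtration of $\ns$. With our convention for $F$, it is centered at $w$ for $a=0$ and at $w+1$ otherwise. So $\varphi\Nc$ is pure, in the monodromic sense of \cite{DM}, exactly when $\ns=0$.

Write $s\in\Q$ uniquely as $s=p-a+w/2$ with $p\in\Z$ and $-1<a\leq0$. For a subquotient $\Phi=\bigoplus\Phi_a$ of $\varphi\Nc$, put
\[
\Ds^s(\Phi)\coloneqq\gr^F_p\DR(\Phi_a)\otimes\kappa^a,\qquad H^i(Z,\Phi)_s\coloneqq\gr^F_pH^i(Z,\Phi_a).
\]
For a pure complex we use the weight of the complex.

An element $\zeta\in\operatorname{Lie}\Ts$ acts on $\Nc_W$ by minus the vector field $\zeta_Z+\kappa(\zeta)t\partial_t$. So it acts on $\Phi_a\otimes\kappa^a$ by $-\zeta_Z-\kappa(\zeta)\ns$. If $\ns=0$ on $\Phi$, this is the action determined by the $\mathcal D$-module structure. If $\Phi$ is supported at $0\in\Ab$, then $\Ds^s(\Phi)$ has cohomology only in degree $0$, equal to $H^0(\Ab,\Phi)_s$. On this space $\operatorname{Lie}\Ts$ acts nilpotently, hence trivially.

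\begin{proposition}\label{prop:filt}
In the equivariant derived category, $\Ks(\Nc)$ has a finite decreasing filtration with graded pieces $\Ds^s(\varphi\Nc)\otimes\kappa^s$.
\end{proposition}
\begin{proof}
We may replace $\Ks(\Nc)$ by $\Ks(\Nc_W)$. Write $\DR_Z$ for the de Rham complex in the $Z$-directions only. Then $\Ks(\Nc_W)$ is the cone of the injective map $\partial_t-1$ on $\bigoplus_p\gr^F_p\DR_Z(\Nc_W)\kappa^{p+w/2}$. So it is the colimit of the summands along $\partial_t$. Put
\[
C(p,a)=\gr^F_p\DR_Z(V_a\Nc_W),\qquad
\Ks^{\geq s}=\varinjlim_p\,C\bigl(p,\,p+\tfrac w2-s\bigr)\,\kappa^{p+w/2}.
\]
This is an exhaustive filtration with a discrete set of jumps. By \eqref{eq:V}, the colimit defining a graded piece stabilizes as soon as $a>-1$. So the graded pieces are as claimed. They vanish for $s\ll0$. It remains to show that $\Ks^{\geq s}$ is acyclic for $s\gg0$.

Since the filtrations are good, there is $p_0$ such that $\gr^F_p\DR(\gr^V_a)$ is acyclic for $p\geq p_0$ and $-2\leq a\leq0$. Let $p\geq p_0$. Multiplication by $t$ is injective on $C(p,-1)$, with acyclic cokernel $C(p,-1)/C(p,-2)$. So the cohomology sheaves of $C(p,-1)$, which are coherent and equivariant, have support disjoint from $\{t=0\}$. But the closure of every scaling orbit in the support of $\Nc_W$ meets $\{t=0\}$. Hence $C(p,-1)$ is acyclic.

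For $a>-1$, the quotient $C(p,a)/C(p,-1)$ is filtered by the complexes
\[
\gr_p^F\DR(\gr^V_b)\cong\gr^F_{p-\lceil b\rceil}\DR(\gr^V_{b-\lceil b\rceil}),\qquad -1<b\leq a.
\]
They are acyclic if $p-\lceil a\rceil\geq p_0$. So $\Ks^{\geq s}$ is acyclic for $s\geq p_0+w/2$.
\end{proof}

\begin{lemma}\label{lem:rank1}
Suppose that, on an open set, a monodromy-stable summand $\Phi$ of $\varphi\Nc$ is the finite direct image of a rank one local system on a smooth $d$-fold, shifted by $d$. Then $\ns=0$ on it. The complex $\Ds^{d/2-j}(\Phi)$ is the direct image of $\Omega^j[d-j]$ tensored with the flat line bundle, and all other $\Ds^s(\Phi)$ vanish there.
\end{lemma}
Here the finite map is injective in all our applications, and we assume this.
\begin{proof}
The monodromy is an automorphism of a rational local system of rank one. So $\ns=0$ and $a\in\{0,-\frac12\}$, and $(\Phi,F)$ is pure of weight $w-2a$. The variation of Hodge structure then has type $(k,k)$ with $k=(w-d)/2-a$. So $\Omega^j$ occurs for $p=-j-k$, that is, for $s=d/2-j$.
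\end{proof}

\subsection{Comparison of Characters}

For a pure complex $\Nc$ on $\Ab$, define
\[
h(\Nc)=\ch_uH^*(\Ks(\Nc)),\qquad h^\varphi(\Nc)=\sum_{i,s}(-u)^i\kappa^s\dim H^i(\Ab,\varphi\Nc)_s .
\]
Both are $\lambda$-ring homomorphisms that send $\Lb^{1/2}$ to $-u\kappa^{-1/2}$. For $h$ this is Lemma \ref{lem:K}. For $h^\varphi$ it is the Thom--Sebastiani theorem, in the form that $\varphi$ is a symmetric monoidal functor to monodromic mixed Hodge modules \cite[\S3]{DM}; see also \cite{MSS20}. Recall also that $\varphi$ is exact and commutes with projective direct images.

Call a subquotient $\Phi$ of $\varphi\Nc$ \textbf{standard} if there is a finite equivariant map $g\colon E\to\Ab$ from a non-zero $\Ts$-representation with the following two properties. Up to twist, $\Phi$ is a summand of $g_*\Q_E[\dim E]$. Moreover, $\bigoplus_sH^*(\Ds^s\Phi)\kappa^s$ is the corresponding summand of $\Om(E)$. We write $\Om(\Phi)_+$ for the quotient of this summand by the constant functions.

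\begin{lemma}\label{lem:compare}
Let $\Nc$ be an equivariant pure Hodge module on $\Ab$ with $\ns=0$ away from the origin. Suppose that $\varphi\Nc$ has a filtration, stable under $\Ts$ and the monodromy, whose subquotients $\Phi_k$ are standard or supported at the origin. Suppose also that
\begin{equation}\label{eq:nocancel}
H^*(\Ks(\Nc))\cong\bigoplus_{k,s}H^*(\Ds^s\Phi_k)\,\kappa^s
\end{equation}
as graded $\Ts$-modules. Then $\varphi\Nc$ is pure, and
\[
h(\Nc)-h^\varphi(\Nc)=\sum_{\Phi_k\ \mathrm{standard}}\ch_u\Om(\Phi_k)_+ .
\]
The hypotheses hold if $\varphi\Nc$ is supported at the origin.
\end{lemma}
\begin{proof}
The scaling weight spaces are finite-dimensional. So \eqref{eq:nocancel} and Proposition \ref{prop:filt} force all connecting maps for $\Ds^s$ along the given filtration to vanish.

Let $\iota$ be the inclusion of the origin. All our sheaves are constructible along scaling orbits, so $H^*(\Ab,\Phi)=H^*(\iota^*\Phi)$. The morphism $\Phi\to\iota_*\iota^*\Phi$ induces natural maps $H^*(\Ds^s\Phi)\to H^*(\iota^*\Phi)_s$. They are surjective for $\Phi=\Phi_k$: in the standard case they evaluate functions at the origin. So the connecting maps for $H^*(\iota^*-)$ vanish on $\gr^F$, and hence vanish by strictness. Thus $h^\varphi(\Nc)$ is the sum of the contributions of the $\Phi_k$, which gives the formula.

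The $\Phi_k$ are semisimple or supported at the origin. Hence $\dim H^*(\iota^*\varphi\Nc)$ is the sum of the corresponding dimensions over all composition factors. The image $S$ of $\ns$ is supported at the origin, and it is both a quotient and a subobject of $\varphi\Nc$. The map $H^0(\iota^*\varphi\Nc)\to S$ is surjective by perversity, and $S\to H^0(\iota^*\varphi\Nc)$ is injective by the dimension count. But the monodromy on $H^*(\Ab,\varphi\Nc)$ has finite order, since it is induced by scaling with a cube root of unity. So $S=0$.

If $\varphi\Nc$ is supported at the origin, all graded pieces in Proposition \ref{prop:filt} lie in degree $0$. This gives the last claim.
\end{proof}

\section{BPS Sheaves for Orbifolds}\label{sec:bps}

The BPS sheaf of \cite{DM} is the perverse sheaf $\Bc_\alpha=\varphi\,\IC^\theta_\alpha$. It is supported on the polystable sheaves on $\Xc$, and $\varphi\Ic_\alpha=\varpi_*\Bc_\alpha$. Let $e(E)$ be the Euler characteristic of its stalk at $E$.

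We use two consequences of the theory of characteristic cycles. A perverse sheaf vanishes on any open set on which its stalk Euler characteristics vanish. A perverse sheaf on a smooth $d$-fold whose stalk Euler characteristics all equal $(-1)^d$ is a shifted local system of rank one.

\subsection{Locality}

The next lemma is a variant of the support lemma of \cite{Dav}.

\begin{lemma}\label{lem:local}
The sheaf $\Bc_\alpha$ is supported on sheaves whose support is a single $G$-orbit. Let $v\in\Vb$ have stabilizer $H\subset\SL(2)$, and let $E=\Ind_H^GE'$ with $E'$ supported at $v$. Then $e(E)=e(E')$, where $e(E')$ is computed for $H$ with the stability $\theta\circ\Ind$.
\end{lemma}
\begin{proof}
Take $f=\delta$. Apply $\varphi$ to Proposition \ref{prop:int}(a) and take stalk Euler characteristics. With $\nu$ the Behrend function of the critical locus in $\NQ^\theta$ \cite{Beh}, we get
\begin{equation}\label{eq:euler}
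\sum_E(-1)^{f\cdot[E]}\chi(\pi^{-1}(E),\nu)\,x^E=\prod_{E\neq0}(1-x^E)^{e(E)\,f\cdot[E]} .
\end{equation}
Here $E$ runs over the polystable sheaves of the given slope, and $x^Ex^{E'}=x^{E\oplus E'}$. The left side determines the exponents uniquely.

A subsheaf of a sum of sheaves with disjoint supports is a sum of subsheaves. So near such a sum, the moduli space of framed sheaves is \'etale locally a product. The Behrend function is \'etale local and multiplicative. Hence the left side of \eqref{eq:euler} is a product over the $G$-orbits in $\Vb$, and $e$ vanishes on the open set of sheaves that meet two orbits. This proves the first claim.

Near $v$, the map $[\Vb/H]\to\Xc$ is \'etale and preserves stabilizers. So induction identifies the factor for $Gv$ with the factor for $v$ in the identity \eqref{eq:euler} for $H$, with the restricted framing. This proves the second claim.
\end{proof}

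\subsection{Multiples of the Regular Class}

By \cite{BKR}, the $G$-Hilbert scheme is a projective crepant resolution $\varepsilon\colon Y\to X$, and its universal family gives an equivalence $\Psi\colon D^b(Y)\to D^b(\Xc)$. The sheaves $E_y=\Psi(\Oc_y)$ are $\theta$-stable. The variety $Y$ is simply connected \cite[Thm.~7.8]{Kol} and has no odd rational cohomology \cite{Bat}.

\begin{proposition}\label{prop:delta}
The perverse sheaf $\Bc_{n\delta}$ is the direct image of $\Q_Y[3]$ under the finite injective map $y\mapsto E_y^{\oplus n}$.
\end{proposition}
\begin{proof}
We first show, following \cite[\S8]{BKR}, that a stable sheaf $E$ of class $n\delta$ is one of the $E_y$. Otherwise stability and Serre duality give $\Ext^i(E,E_y)=0$ for all $y$ and all $i\neq1,2$. So $\Psi^{-1}E$ is locally a two-term complex of vector bundles. It is non-zero and has proper support, so it is a shifted sheaf supported on a surface. Its Hilbert polynomial therefore has degree two. But Euler pairings with $E$ depend only on the class $n\delta$, so this polynomial is the constant $n$. This is a contradiction.

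Thus $\Psi$ identifies families of $0$-dimensional sheaves on $Y$ with families of semistable sheaves of slope zero. The framed moduli spaces become Quot schemes of points of a vector bundle on $Y$. These are \'etale locally the same as on $\C^3$. For $\C^3$ the BPS sheaves are constant on the small diagonals \cite[\S5]{Dav}. By \eqref{eq:euler}, we get $e(E_y^{\oplus n})=-1$, and $e=0$ elsewhere. So $\Bc_{n\delta}$ comes from a rank one local system on $Y$, which must be trivial.
\end{proof}

\subsection{The Remaining Classes}

\begin{proposition}\label{prop:real}
Let $G\subset\SL(2)$ and $\alpha\notin\Z\delta$. If $\alpha$ is a positive real root, then $\Bc_\alpha$ is $\Q_L[1]$ on a copy of the axis $L$. Otherwise $\Bc_\alpha=0$.
\end{proposition}
\begin{proof}
On a stable sheaf, $z$ acts by a scalar, so we may view the sheaf on $[\C^2/G]$. Let $E,E'$ be two stable sheaves on this surface with the slope of $\alpha$. Serre duality gives
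\begin{equation}\label{eq:2cy}
\dim\Hom(E,E')+\dim\Hom(E',E)-\dim\Ext^1(E,E')=([E],[E'])>0 .
\end{equation}
So $E\cong E'$. Since the form is even, $E$ is rigid and $[E]$ is a real root. Conversely, every positive real root is the class of a stable sheaf for generic $\theta$. Indeed, it is indivisible with Kac polynomial $1$, so this follows from \cite{CBVdB}.

The semistable sheaves of this slope on $\Xc$ are therefore the products of $E$ with $0$-dimensional sheaves on $L$. The framed moduli spaces are those of the one-loop quiver with zero potential. That quiver has simple representations only in dimension one, so \eqref{eq:euler} gives the claim.
\end{proof}

Return to arbitrary $G$. For a real root label $\lambda=\beta$ on $L$, the map $v\mapsto\Ind(U_\beta\otimes\Oc_v)$ induces a finite injective map
\[
C_\lambda\coloneqq L/\mu_{m_\lambda}\longrightarrow M_{\alpha_\lambda}.
\]
The image of $C_\lambda^\circ=C_\lambda\setminus0$ is a scaling orbit. Labels that are not $G$-conjugate give different orbits.

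\begin{proposition}\label{prop:curves}
Let $\alpha\notin\Z\delta$. Over $\Ab\setminus0$, the map $\varpi$ is finite on the support of $\Bc_\alpha$. There $\varphi\Ic_\alpha$ is a rank one local system, shifted by $1$, on the union of the $C^\circ_\lambda$ with $\alpha_\lambda=\alpha$. In particular, $\varphi\Ic_\alpha$ is supported at the origin if $\alpha$ is not central.
\end{proposition}
\begin{proof}
Sheaves on a free orbit have class in $\Z\delta$. So by Lemma \ref{lem:local}, a point of the support over $\Ab\setminus0$ has the form $\Ind E'$, with $E'$ supported at a point $v\neq0$ of an axis $L$. The classes of the stable summands of $E'$ are not multiples of the regular class of $H_L$. By \eqref{eq:2cy} for two sheaves of equal class, each summand is determined by its class and by $v$. This proves finiteness. Hence $\varphi\Ic_\alpha$ is perverse away from the origin.

By Lemma \ref{lem:local}, its stalk Euler characteristic at $\Ind(U_\beta\otimes\Oc_v)$ equals that of the complex $\varphi\Ic_\beta$ for the group $H_L$ at $U_\beta\otimes\Oc_v$. By Proposition \ref{prop:int}(c), we may compute the latter with a generic stability. By Proposition \ref{prop:real}, it is $-1$ if $\beta$ is a real root and $0$ otherwise.
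\end{proof}

\section{Degeneration}\label{sec:deg}

Decompose $\Ic_\alpha=\bigoplus_j\Nc_j[-j]$ into pure Hodge modules. We check the hypotheses of Lemma \ref{lem:compare} for each $\Nc_j$. For a label $\lambda$, abbreviate
\[
b_\lambda=\bigl(\kappa^{-1/2}-u^{-1}\kappa^{1/2}\bigr)\frac{t_L^{m_\lambda c_\lambda/2}}{1-t_L^{m_\lambda}} .
\]
Sums over labels are taken modulo $G$.

\subsection{The Crepant Resolution}

\begin{proposition}\label{prop:degdelta}
The complex $\varphi\Ic_{n\delta}$ is pure, and
\[
(h-h^\varphi)(\Ic_{n\delta})=\Bs_G+u^{-3}\kappa^{3/2}+\sum_{\alpha_\lambda=n\delta}b_\lambda .
\]
\end{proposition}
\begin{proof}
By Proposition \ref{prop:delta}, $\varphi\Nc_j$ is the $j$-th perverse cohomology of $\varepsilon_*\Q_Y[3]$, pushed forward along a finite map $X\to\Ab$. Near a non-zero point of an axis $L$, the resolution is \'etale locally $L$ times the minimal resolution of $(\Vb/L)/H_L$. So $\varphi\Nc_j$ is supported at the origin for $j\neq0$.

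The second cohomology of the fiber over such a point has a basis of Chern classes of tautological bundles. So it is the permutation representation $\hf_L$ of $G_L$ on the non-trivial irreducible representations of $H_L$. The decomposition theorem gives
\[
\varphi\Nc_0=\Q_\Vb[3]^G\oplus\bigoplus_{L\bmod G}\bigl(\Q_L[1]\otimes\hf_L\bigr)^{G_L}(-1).
\]
There is no summand at the origin, because $H^3(Y)=0$. Lemma \ref{lem:rank1}, applied to $\Bc_{n\delta}$, fixes the spectral grading and shows that these summands are standard.

Consider a class in $H^i(\Ds^s\varphi\Nc_0)$. On the first summand $i+s=-\frac32$, and on the others $i+s=-\frac12$. A differential in the spectral sequence of Proposition \ref{prop:filt} raises $i$ by one and strictly raises $s$. So all differentials vanish, and \eqref{eq:nocancel} holds.

Now apply Lemma \ref{lem:compare}. The $G_L$-orbit of $\rho$ contributes the non-constant forms on $L/\mu_{m_\lambda}$ for $\lambda=(n,\rho)$, and their character is $b_\lambda$.
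\end{proof}

\subsection{The Volume Form}

\begin{proposition}\label{prop:degaxis}
Let $\alpha\notin\Z\delta$. Then $\varphi\Ic_\alpha$ is pure, and
\[
(h-h^\varphi)(\Ic_\alpha)=\sum_{\alpha_\lambda=\alpha}b_\lambda .
\]
\end{proposition}
\begin{proof}
By Proposition \ref{prop:curves}, $\varphi\Nc_j$ is supported at the origin unless $j=0$ and $\alpha$ is the class of a real root label. So we only need to treat $\Nc_0$ for such $\alpha$.

Put $\Ks_0=\Ks(\Nc_0)$. By Proposition \ref{prop:filt} and Lemma \ref{lem:rank1}, the cohomology sheaves of $\Ks_0$ away from the origin are line bundles on the curves $C^\circ_\lambda$, in degrees $-1$ and $0$. Let $\Gamma_\lambda$ be the space of sections of $\Hc^0(\Ks_0)$ over $C_\lambda^\circ$. Let $y_\lambda$ be the coordinate on $C_\lambda$, of scaling weight $m_\lambda$.

\medskip\noindent\emph{Step 1: a lower bound in degree $0$.}
By Lemma \ref{lem:label}, $\alpha$ is central and is at most twice a primitive class. So Proposition \ref{prop:gen} in the appendix applies. It shows that $\gr^F\IC_\alpha^\theta$ is generated over $\Sym T_Z$ by its lowest piece $\Oc_{M^\theta_\alpha}\cdot\vol$. Hence
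\[
\Hc^0\bigl(\Ks(\IC^\theta_\alpha)\bigr)=\Oc_D\cdot\vol
\]
for a closed subscheme $D\subset M^\theta_\alpha$ contained in the support of $\Bc_\alpha$ as a set. Including the twist by $\kappa$, the generator has scaling weight
\[
\dim R_\alpha-\tfrac32(\dim R_\alpha-\dim G_\alpha+1)=\tfrac12m_\lambda c_\lambda-\tfrac32 ,
\]
by Lemma \ref{lem:label}(b).

Away from the origin, $\varpi$ is finite on $D$, and $\varpi_*\Oc_D$ is a line bundle on each $C_\lambda^\circ$. So $D$ maps isomorphically onto these curves there, and $\Gamma_\lambda=\C[y_\lambda^{\pm1}]\cdot\vol$. Since $\varpi$ is proper, the inclusion $C^\circ_\lambda\to D$ extends to $C_\lambda$.

The complex $\Ks(\IC^\theta_\alpha)$ lies in degrees $\leq0$. So a class in its hypercohomology in degree $0$ defines a global section of $\Oc_D\cdot\vol$, which we can pull back to $C_\lambda$. It follows that
\begin{equation}\label{eq:bound}
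\text{the image of }H^0(\Ks_0)\to\Gamma_\lambda\text{ lies in }\C[y_\lambda]\cdot\vol .
\end{equation}
All scaling weights in this subspace are greater than $-\frac32$.

\medskip\noindent\emph{Step 2: the local systems.}
The rational local system on $C^\circ_\lambda$ has monodromy $1$ or $-1$. By Lemma \ref{lem:rank1}, the weights of $\Gamma_\lambda\otimes\kappa^{1/2}$ lie in $m_\lambda\Z$ in the first case and in $m_\lambda(\frac12+\Z)$ in the second. By Step 1, the monodromy is $1$ if $c_\lambda=2$, and $-1$ if $c_\lambda=1$.

Let $\Phi_\lambda$ be the intermediate extension. It is standard: it comes from the constant sheaf on $C_\lambda$, or from the anti-invariant part of the constant sheaf on a double cover. In both cases $\ch_u\Om(\Phi_\lambda)_+=b_\lambda$. The module $\varphi\Nc_0$ has a canonical three-step filtration whose middle subquotient is $\bigoplus_\lambda\Phi_\lambda$ and whose other subquotients are supported at the origin.

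The right side of \eqref{eq:nocancel} therefore lies in degrees $-1$ and $0$. Its part in degree $-1$ has one basis vector for each $\lambda$ and each scaling weight
\begin{equation}\label{eq:weights}
d\in\tfrac32+\tfrac12m_\lambda c_\lambda+m_\lambda\Z,\qquad d\geq\tfrac32 .
\end{equation}
Any non-zero connecting map or differential would make $H^{-1}(\Ks_0)$ smaller than this.

\medskip\noindent\emph{Step 3: duality.}
By Lemma \ref{lem:K}(c) and graded local duality on $\Ab$, the module $H^{-1}(\Ks_0)$ is the graded dual of the local cohomology $H^1_{\{0\}}(\Ks_0)$. Since $H^1(\Ks_0)=0$ and the curves $C^\circ_\lambda$ are affine,
\[
H^1_{\{0\}}(\Ks_0)=\operatorname{coker}\Bigl(H^0(\Ks_0)\to\bigoplus_\lambda\Gamma_\lambda\Bigr).
\]
By \eqref{eq:bound}, in each weight $-d\leq-\frac32$ this cokernel is all of $\bigoplus_\lambda\Gamma_\lambda$. The weight $-d$ occurs in $\Gamma_\lambda$ exactly when $d\in\frac32-\frac12m_\lambda c_\lambda+m_\lambda\Z$, which is the coset in \eqref{eq:weights}. So $H^{-1}(\Ks_0)$ has the full size found in Step 2. Thus \eqref{eq:nocancel} holds, and Lemma \ref{lem:compare} finishes the proof.
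\end{proof}

\subsection{Orbifold Generating Series}

\begin{theorem}\label{thm:main}
For every finite $G\subset\SL(3)$ and every framing $f$, we have
\[
\Zs(u)=\Zs^\varphi(u)\cdot\PExp\bigl(\Fs_G(u)\bigr),
\]
with $\Fs_G$ as in \eqref{eq:F}. All groups $H^i(\NQ_\alpha,\varphi_W\IC)$ are pure.
\end{theorem}
\begin{proof}
Apply $h$ and $h^\varphi$ to Proposition \ref{prop:int}(b), and replace $q^\alpha$ by $\kappa^{f\cdot\alpha/2}q^\alpha$. By \eqref{eq:KO} and Lemma \ref{lem:K}(a), the left side becomes $\Zs(u)$ and $\Zs^\varphi(u)$ respectively. The factor $[f\cdot\alpha]_\Lb$ becomes $\{f\cdot\alpha\}$.

By Proposition \ref{prop:curves} and the Thom--Sebastiani theorem, the complexes that occur in $\mathfrak E$ have vanishing cycles supported at the origin. So $h(\mathfrak E)=h^\varphi(\mathfrak E)$ by Lemma \ref{lem:compare}. Hence
\[
\frac{\Zs(u)}{\Zs^\varphi(u)}=\PExp\Bigl(\sum_{\alpha\neq0\ \mathrm{central}}q^\alpha\{f\cdot\alpha\}\,(h-h^\varphi)(\Ic_\alpha)\Bigr).
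\]
By Propositions \ref{prop:degdelta} and \ref{prop:degaxis}, the sum is $\Fs_G(u)$.

By Proposition \ref{prop:int}(b), every simple summand of $\pi_*\IC_{\NQ_\alpha}$ occurs, up to shift and twist, in a convolution product of complexes $\Ic_\beta$. All $\varphi\Ic_\beta$ are pure, so $\pi_*\varphi_W\IC$ is pure by Thom--Sebastiani. Its cohomology is both a direct image and a stalk at the origin. This bounds the Hodge weights from below and from above, so the cohomology is pure.
\end{proof}

\begin{corollary}\label{cor:ab}
If $G$ is abelian and $f=\rho_0$, then \eqref{eq:ab} holds.
\end{corollary}
\begin{proof}
The McKay quiver is toric. Descombes's localization formula \cite{Des} shows that the class of the vanishing cycle cohomology in the Grothendieck ring of monodromic Hodge structures is a Laurent polynomial in $\Lb^{1/2}$. By purity, the coefficient of $q^\alpha$ in $\Zs^\varphi(u)$ is then $(-u)^{\alpha_0}$ times a Laurent polynomial in $u\kappa^{-1/2}$. So $\Zs^\varphi(u)$ is obtained from $\Zs^\varphi(1)$ by the substitution in \eqref{eq:ab}. Now use Theorem \ref{thm:main} for general $u$ and for $u=1$.
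\end{proof}

\subsection{Product Formulas}

For $\xi\in\C[\Vb]^G$, let $\tau_\xi\in\Oc(M_\alpha)$ be the trace on $U_\alpha^G$ of the symmetrized polynomial $\xi(x,y,z)$. These functions are additive under direct sum. On $\Quot_\alpha$ they are the pullbacks under $\eta$ of the power sums, which generate $\Oc(\Sym^{\alpha_0}X)$. By $R^i\eta_*\Ovir$ we mean $H^i(\NQ_\alpha,\Ovir)$ with the action of the $\tau_\xi$. The next proof shows in particular that this action factors through $\Oc(\Sym^{\alpha_0}X)$.

\begin{theorem}\label{thm:ade}
For $1\neq G\subset\SL(2)$ and every framing, the isomorphism \eqref{eq:sheaf} holds. In particular, \eqref{eq:mur} holds.
\end{theorem}
\begin{proof}
Here $\mathfrak E=1$, so Proposition \ref{prop:int}(b) is an isomorphism of pure complexes up to Tate twists. Apply $\Ks$, using Lemma \ref{lem:K}, and twist by $\kappa^{f\cdot\alpha/2}$. It remains to show that $H^*(\Ks(\Ic_\alpha))\cong\Gc_\alpha$, with $\tau_\xi$ acting as $\alpha_0\xi$. For $\alpha\notin\Z\delta$ this follows from Propositions \ref{prop:real} and \ref{prop:filt} and Lemma \ref{lem:rank1}.

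Let $\alpha=n\delta$. Adding scalars to $z$ preserves $W$ and stability. So $M^\theta_\alpha=L\times M'$, where $M'=\{\tau_z=0\}$, and
\[
H^*(\Ks(\Ic_\alpha))=\Om(L)\otimes H',\qquad H'=H^*(M',\Ks(\IC_{M'})).
\]
We have $Y=L\times S$, where $S$ is the minimal resolution of $\C^2/G$. By Propositions \ref{prop:delta} and \ref{prop:filt} and Lemma \ref{lem:rank1}, the complex $\Ks(\IC_{M'})$ has cohomology sheaves $\Omega^j_S\,\kappa^{1-j}$ in degrees $j-2$.

We have $H^0(S,\Omega^j)=\Gamma(\C^2,\Omega^j)^G$. The only higher cohomology is $H^1(S,\Omega^1)=\C^{r-1}$, with trivial $\Ts$-action. So $H'$ agrees with $\Om(\C^2)^G$ in negative degrees. In degree $0$ it is an extension
\[
0\to\C^{r-1}\to H'^{\,0}\to\Gamma(\C^2,\Omega^2)^G\kappa^{-1}\to0 .
\]

We must split this extension compatibly with the functions $\tau_\xi|_{M'}$. Grade by the degree in $(x,y)$ and the degree in $z$. The submodule has bidegree $(0,0)$, and the quotient has $z$-degree $-1$. A homogeneous $\tau_\xi$ that maps the part of $z$-degree $-1$ non-trivially into the submodule must have bidegree $(0,1)$. Such a function is a multiple of $\tau_z$, which vanishes on $M'$. So the part of $z$-degree $-1$ is a complementary submodule. This gives $\Gc_{n\delta}$.
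\end{proof}

\begin{corollary}\label{cor:22}
Let $G=\mu_2\times\mu_2$ be the group of diagonal sign matrices in $\SL(3)$, and let $f=\rho_0$. Let $q_1,q_2,q_3$ correspond to the $G$-characters of the three coordinates, and put $p=q_1q_2q_3$. Then $\Zs(u)=\PExp(\mathsf S\cdot\mathsf A)$, where
\[
\mathsf A=\Bs_G+p+p^{-1}+\sum_{k=1}^3\Bigl(q_k+q_k^{-1}+\Bs(t_k^2)\Bigl(1+\frac p{q_k}+\frac{q_k}p\Bigr)\Bigr).
\]
\end{corollary}
\begin{proof}
All classes are central, so $\Zs(u)=\PExp(\sum_\alpha q^\alpha\{\alpha_0\}h(\Ic_\alpha))$. Taking $\theta=0$ in Proposition \ref{prop:int}(c) shows that $\Ic_\alpha$ is a single Hodge module. By Propositions \ref{prop:degdelta} and \ref{prop:degaxis}, $\varphi\Ic_\alpha$ is the direct sum of its standard pieces and a part at the origin, of some dimension $k_\alpha$. The axes are the coordinate axes, and all labels have $m_\lambda=c_\lambda=2$. So the standard pieces give the terms with $\Bs_G$ and $\Bs(t_k^2)$.

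At $u=\kappa=1$, the series $\Zs^\varphi$ is the numerical DT series with $q_0$ replaced by $-q_0$. Young's formula \cite{You} says that this is $\prod_\alpha(1-q^\alpha)^{\alpha_0\chi_\alpha}$, where
\[
\sum_{\alpha_0=n}\chi_\alpha q^{\alpha-n\delta}=-4+p+p^{-1}+\sum_k\Bigl(q_k+q_k^{-1}-\frac p{q_k}-\frac{q_k}p\Bigr)\qquad(n\geq1).
\]
Here $\chi_\alpha$ is the Euler characteristic of $H^*(\Ab,\varphi\Ic_\alpha)$. The negative terms are exactly the contributions of the standard pieces. So, for $\alpha_0\geq1$, we have $k_\alpha=1$ for the positive terms and $k_\alpha=0$ otherwise. By Lemma \ref{lem:rank1} with $d=0$, each one-dimensional summand contributes $1$ to $h(\Ic_\alpha)$.
\end{proof}

\appendix
\section{Generation of the Hodge Filtration}

\begin{proposition}\label{prop:gen}
Let $\alpha$ be central, and either primitive or twice a primitive class. Suppose that $M=M_\alpha^\theta$ has stable points. Then the lowest Hodge piece of $\IC_M$ is $\omega_M=\Oc_M\cdot\vol$, for a form $\vol$ of scaling weight $\dim R_\alpha$. This piece generates $\gr^F\IC_M$ over $\Sym T_Z$.
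\end{proposition}
\begin{proof}
Since $\alpha$ is central, $G_\alpha$ acts trivially on $\det R_\alpha$. Contract the constant volume form of $R_\alpha$ with a basis of $\operatorname{Lie}(G_\alpha/\C^*)$. The result descends to a nowhere vanishing form $\vol$ on the stable locus. If all points are stable, then $M$ is smooth and we are done.

Otherwise $\alpha=2\gamma$ with $\gamma$ primitive. Put $g=1-\chi_Q(\gamma,\gamma)$. A strictly semistable point is a sum of two stable representations of class $\gamma$. Its Ext quiver is also the Ext quiver of a semisimple two-dimensional representation of the $g$-loop quiver. By Luna's slice theorem \cite{AL}, $M$ is \'etale locally isomorphic to
\[
M_g=\End(\C^2)^g/\!/\GL(2).
\]
Stable points are dense, so $g\geq2$ and $d=\dim M=4g-3$.

The variety $M$ has rational singularities \cite{Bou}, so the lowest Hodge piece is the reflexive sheaf $\omega_M$ \cite{Sa91}. The strictly semistable locus has dimension $2g$. For $g\geq3$ it has codimension at least two, so $\vol$ generates $\omega_M$. For $g=2$ it is a divisor. The transverse slice at its general point is $\C^2/\!/\C^*$ with weights $(1,-1)$. There $\vol$ is a unit times $d(x_1x_2)$ in the transverse direction, so again $\vol$ generates $\omega_M$.

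The generation statement says that $\Hc^0\gr^F_{j-d}\DR(\IC_M)=0$ for $j\geq1$. This is \'etale local, so we check it on $M_g$. Let $N$ be the variety of $g$-tuples of $2\times2$ matrices with a cyclic vector, modulo $\GL(2)$. It is smooth and projective over $M_g$, with general fiber $\Pb^1$. So $\IC_{M_g}(-1)[-1]$ is a summand of the direct image of $\IC_N$. By Saito's direct image theorem, it suffices to prove
\begin{equation}\label{eq:van}
H^{j+1}\Bigl(N,\omega_N\otimes\textstyle\bigwedge^jT_N\Bigr)=0\qquad(j\geq1).
\end{equation}

Write $N=N'/P$. Here $P=\mathbb G_m\ltimes\mathbb G_a$ is the stabilizer of the first basis vector, and $N'$ is the set of tuples whose lower left entries are not all zero. These entries define an affine morphism $N\to\Pb^{g-1}$. So \eqref{eq:van} holds for $j+1\geq g$.

Grade functions by $\mathbb G_m$, so that the lower left entries have degree $1$. The upper right entries and the coordinate of $\mathbb G_a$ then have degree $-1$. The groups $H^b(N',\Oc)$ vanish unless $b\in\{0,g-1\}$, and $H^{g-1}(N',\Oc)$ lies in degrees $\leq-g$. The group $P$ has cohomological dimension one, and $H^1(\mathbb G_a,-)$ lowers degrees. The Hochschild--Serre spectral sequence gives
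\[
H^i(N,\Oc(k))=0\qquad\text{for }i\geq2\text{ and }k>-g .
\]

The bundle $T_N$ is the cokernel of the injection $\operatorname{Lie}P\to\End(\C^2)^g$ of associated bundles. The first is filtered by $\Oc$ and $\Oc(-1)$. The second is filtered by $g$ copies of $\Oc(1),\Oc,\Oc,\Oc(-1)$. So $\omega_N=\Oc(-1)$, and $\omega_N\otimes\bigwedge^jT_N$ has a finite left resolution by bundles filtered by line bundles $\Oc(k)$ with $k\geq-j-1$. For $j+1<g$ these have no cohomology in degrees $\geq2$. This proves \eqref{eq:van}.
\end{proof}

\end{document}
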